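\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\MG}{\overline{\mathfrak M}^{(\mathrm{Gor})}_{1,2}}
\newcommand{\tX}{\tilde X}
\newcommand{\sspan}[1]{\langle #1\rangle}

\title{The strata of Gorenstein stable surfaces\\ with $K_X^2=1$ and $\chi(\ko_X)=2$}
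\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that normal Gorenstein stable surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$ form exactly twenty irreducible, unirational strata. We compute their dimensions and decide which lie in the closure of which. Five strata have a resolution ruled over an elliptic curve, which answers a question of Do and Rollenske. Including the non-normal surfaces, the boundary of the Gieseker space in the Gorenstein moduli space has exactly eleven irreducible components.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This article completes the description of the strata in the moduli space $\MG$ of Gorenstein stable surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$, which was begun by Franciosi, Pardini and Rollenske \cite{FPR15,FPR17} and continued by Do and Rollenske \cite{DR}.

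By work of Catanese and Todorov \cite{Cat79,Cat80,Tod80}, the surfaces in the Gieseker space $\mathfrak M_{1,2}$ are cut out by two sextics in $\IP(1,2,2,3,3)$. The same is true for all surfaces in $\MG$ \cite{FPR17}. For the invariants $(K^2,\chi)=(1,3)$ and $(2,4)$ the surfaces are double covers, and the strata were found by studying the branch curve \cite{FPR17,Ant20}. In our case the bicanonical map has degree four, and the picture remained partial. Do and Rollenske analyse the normal surfaces with properly elliptic, abelian or bielliptic minimal model, and the non-normal surfaces. In the Enriques and rational cases they have the examples of \cite{FPR17} but no classification. They ask whether the resolution can be ruled over an elliptic curve \cite[Sect.~3.5]{DR}.

We attach one of nine \emph{types} to every elliptic singularity, refining its degree, and sort the normal surfaces by the types of their elliptic points. Theorem~\ref{thm:normal} says that exactly the twenty combinations in Table~\ref{tab:overview} occur, that each gives an irreducible unirational stratum, and that one stratum lies in the closure of another exactly when the second is obtained by forgetting elliptic points. Theorem~\ref{thm:boundary} determines the irreducible components of the non-normal locus and of the whole boundary $\MG\setminus\mathfrak M_{1,2}$. Non-Gorenstein limits, for which see \cite{LSS26}, are not considered.

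The result also corrects \cite[Sect.~3.1]{DR}, where it is asserted that a properly elliptic resolution with $p_g=0$ has three double fibres. There are three further strata, with multiple fibres $(3,3)$, $(2,4)$ and $(2,3)$; see Example~\ref{ex:33}. Our references to \cite{DR} are to the arXiv version.

The method is to resolve one elliptic point at a time. Friedman and Griffiths \cite{FG24} use such partial resolutions for $\chi=3$, where they also study elliptic ruled surfaces through their elliptic fibrations. Here the pluricanonical forms of the partial resolution provide coordinates in which the two sextics can be written down.

\begin{table}[t]\caption{The strata of normal surfaces. The leading digit of a type is the degree of the elliptic singularity.}\label{tab:overview}
\begin{center}
\begin{tabular}{llcl}
\toprule
types & minimal resolution, birationally & dimension & Section\\
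\midrule
$\emptyset$ & general type & 18 & \ref{sec:ring}\\
\midrule
$4$ & rational & 12 & \ref{sec:rational}\\
$3$ & rational & 11 & \ref{sec:rational}\\
$2_R$ & rational & 10 & \ref{sec:rational}\\
$2_E$ & Enriques & 10 & \ref{sec:rational}\\
$1_B$ & properly elliptic, $p_g=q=1$ & 10 & \ref{sec:onC}\\
$1_{222}$ & properly elliptic, multiple fibres $(2,2,2)$ & 10 & \ref{sec:elliptic}\\
$1_{33}$ & properly elliptic, multiple fibres $(3,3)$ & 9 & \ref{sec:elliptic}\\
$1_{24}$ & properly elliptic, multiple fibres $(2,4)$ & 9 & \ref{sec:elliptic}\\
$1_{23}$ & properly elliptic, multiple fibres $(2,3)$ & 9 & \ref{sec:23}\\
\midrule
$1_B,\,1_B$ & abelian & 2 & \ref{sec:kappa0}\\
$1_B,\,1_{222}$ & bielliptic with group $\IZ/2$ & 2 & \ref{sec:kappa0}\\
$1_B,\,1_{33}$ & bielliptic with group $\IZ/3$ & 1 & \ref{sec:kappa0}\\
$1_B,\,1_{24}$ & bielliptic with group $\IZ/4$ & 1 & \ref{sec:kappa0}\\
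$1_B,\,1_{23}$ & bielliptic with group $\IZ/6$ & 1 & \ref{sec:kappa0}\\
\midrule
$2_E,\,2_E$ & elliptic ruled, Case (a) & 2 & \ref{sec:ruled}\\
$1_{222},\,2_R$ & elliptic ruled, Case (b) & 2 & \ref{sec:ruled}\\
$1_{33},\,3$ & elliptic ruled, Case (c) & 2 & \ref{sec:ruled}\\
$1_{33},\,2_E$ & elliptic ruled, Case (d) & 1 & \ref{sec:ruled}\\
$1_{33},\,1_{222}$ & elliptic ruled, Case (e) & 1 & \ref{sec:ruled}\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\section{Preparations}
We work over $\IC$. Throughout, $X$ is a Gorenstein stable surface with $K_X^2=1$ and $\chi(\ko_X)=2$. Thus $X$ has semi-log-canonical (slc) singularities and $K_X$ is an ample Cartier divisor. Its canonical ring is $R=\bigoplus R_m$.

\subsection{The canonical ring}\label{sec:ring}
Let $S=\IC[x,y_1,y_2,z_1,z_2]$ with degrees $1,2,2,3,3$. For $f\in S_6$ write $f|_{x=0}=q_f(z)+c_f(y)$. We call a pencil $\sspan{f,g}\subset S_6$ \emph{admissible} if neither $q_f,q_g$ nor $c_f,c_g$ have a common zero in $\IP^1$. This says that $\{f=g=0\}$ avoids the singular lines of $\IP(1,2,2,3,3)$. It implies that $q_h\ne0$ and $c_h\neq0$ for every non-zero member $h$.

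\begin{thm}[{\cite[Sect.~3]{FPR17}}]\label{thm:ring}
We have $R\cong S/(f_1,f_2)$ for an admissible pencil, and one can arrange
\begin{equation}\label{eq:normalform}
f_1=z_1^2+xz_2a_1+b_1,\qquad f_2=z_2^2+xz_1a_2+b_2,\qquad a_i,b_i\in\IC[x^2,y_1,y_2].
\end{equation}
The canonical curve $C=\{x=0\}$ is integral. The space $\MG$ is irreducible and rational of dimension $18$.
\end{thm}

Conversely, an admissible pencil with slc zero locus defines a point of $\MG$, and these conditions are open. The bicanonical map is $\varphi=(x^2:y_1:y_2)$.

We fix $x$ and call a choice of the generators $y_1,y_2,z_1,z_2$ of $R$ a \emph{frame}. Since $\mathrm{Aut}(X)$ is finite, only finitely many frames give the same pencil. When studying a point $p\notin C$ we set $x=1$ and only use frames in which $p$ is the origin. Then $S_m$ is the space of polynomials in $y,z$ of weighted degree at most $m$. We have $R_m=S_m$ for $m\le5$, and $\dim R_m=2+\binom m2$ for $m\geq2$.

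\subsection{Elliptic singularities and their types}
Let $X$ be normal with minimal resolution $\epsilon\colon\tX\to X$, and put $L=\epsilon^*K_X$. A singular point $p$ which is not a rational double point is \emph{elliptic}: its reduced preimage $E$ is a smooth elliptic curve (then $p$ is simple elliptic) or a cycle of rational curves (then $p$ is a cusp). Its degree is $d=-E^2$. The divisor $L-K_{\tX}$ is the sum of the curves $E$ over all elliptic points.

Let $(\ko,\fm)$ be the local ring at $p$ and $\fa_k=\epsilon_*\ko_{\tX}(-kE)\subset\ko$. We use the following facts; see \cite{Lau77} and \cite[Ch.~4]{Rei97} for the first three, and \cite{Mer82,Wah80} for the last.
\begin{itemize}
\item[(E1)] If $d\ge3$, then the multiplicity and the embedding dimension are equal to $d$. In particular $d\le4$ on our surfaces.
\item[(E2)] If $d=2$, then there is a local equation $\zeta^2+h(\xi,\eta)$ with $h$ of order $4$, and $\fa_2=(\zeta)+\fm^2$.
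\item[(E3)] If $d=1$, then $p$ is a double point, $\fa_4\subset\fm^2$, and
\[G=\bigoplus\nolimits_k\fa_k/\fa_{k+1}=\IC[\xi,\eta,\zeta]/(\zeta^2+\eta^3+a\xi^4\eta+b\xi^6)\]
with degrees $1,2,3$. Lifts of $\xi,\eta,\zeta$ form a basis of $\fm/\fm^2$. We write $v$ for the valuation defined by the $\fa_k$, and $\bar s\in G_{v(s)}$ for the leading form of $s\in\ko$. The point $\xi=0$ of the curve $\mathrm{Proj}\,G$ is denoted by $P$.
\item[(E4)] In a deformation of a simple elliptic singularity of degree $d\le4$, a nearby fibre has either only rational double points or a single simple elliptic point of degree $d$. If the latter holds for all fibres over a disc, then there is a simultaneous resolution.
\end{itemize}

\begin{thm}[{\cite[Thm.~4.1]{FPR15}, \cite[Sect.~3]{DR}}]\label{thm:rough}
A normal $X$ has at most two elliptic points. If there is exactly one, then $\chi(\ko_{\tX})=1$ and $\tX$ is rational, or a blown-up Enriques surface with $d=2$, or minimal properly elliptic with $d=1$. If there are two, then both are simple elliptic, and $\tX$ is either ruled over an elliptic curve or the blow-up in one point of an abelian or bielliptic surface.
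\end{thm}

For an elliptic point $p$ we put
\[M=L-E,\qquad W_m=H^0(\tX,mM)\subset R_m.\]
If $p\notin C$, then $W_m=R_m\cap\fa_m$.

\begin{defin}\label{def:type}
An elliptic point $p$ of degree $d$ has type
\begin{itemize}
\item $4$ or $3$, if $d=4$ or $d=3$;
\item $2_R$, if $d=2$ and $W_2=0$, and $2_E$, if $d=2$ and $W_2\ne0$;
\item $1_B$, if $d=1$ and $p\in C$;
\item $1_{\mathbf m}$, for $\mathbf m=(m_i)$ one of $(2,2,2),(3,3),(2,4),(2,3)$, if $d=1$ and there is an elliptic fibration $\pi\colon\tX\to\IP^1$ with distinct fibres $m_iF_i$ such that
\begin{equation}\label{eq:M}
M\sim\pi^*\ko(-1)+\textstyle\sum(m_i-1)F_i.
\end{equation}
\end{itemize}
\end{defin}
For type $1_{\mathbf m}$ we have $W_m\cong H^0\bigl(\IP^1,\ko(-m+\sum\lfloor m(m_i-1)/m_i\rfloor)\bigr)$, which has the following dimension.
\begin{equation}\label{eq:dims}
\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\\hline
1_{222}&0&2&1&3&2&4\\
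1_{33}&0&1&2&1&2&3\\
1_{24}&0&1&1&2&1&2\\
1_{23}&0&1&1&1&1&2
\end{array}
\end{equation}
In particular such a point is not on $C$, and no point has two types.

\section{Strata of normal surfaces}
For an unordered list $\mathbf t$ of types, let $\fN(\mathbf t)\subset\MG$ be the locus of normal surfaces whose elliptic points have exactly these types.

\begin{thm}\label{thm:normal}
\begin{enumerate}
\item Every elliptic point of a normal Gorenstein stable surface with $K_X^2=1$ and $\chi(\ko_X)=2$ has one of the nine types.
\item The locus $\fN(\mathbf t)$ is non-empty exactly for the twenty lists in Table~\ref{tab:overview}. In each case it is irreducible and unirational, with dimension and minimal resolution as in the table.
\item For two of these lists, $\fN(\mathbf t)\subset\overline{\fN(\mathbf t')}$ holds if and only if $\mathbf t'$ is a sublist of $\mathbf t$.
\end{enumerate}
\end{thm}

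The main step is the following statement, whose proof takes up Sections~\ref{sec:onC}--\ref{sec:23}. In its first part $X$ is allowed to have a second elliptic point.

\begin{prop}\label{prop:T}
For each type $t$ there is an irreducible rational family $T_t$ of pencils, with a marked point on their zero loci, such that:
\begin{enumerate}
\item every pair $(X,p)$ with $X$ normal and $p$ of type $t$ occurs in $T_t$;
\item the general member of $T_t$ is admissible and defines a surface whose only singularity is a simple elliptic point of type $t$ at the marked point;
\item the stable surfaces in $T_t$ fill a locus in $\MG$ of the dimension given for $t$ in Table~\ref{tab:overview}.
\end{enumerate}
\end{prop}

For each type we will single out certain frames, which we call \emph{adapted}. Except for type $1_{23}$, we show that in an adapted frame the pencil is $\sspan{f,g}$ with $f\in V$ and $g\in V'$, where $V\subset V'\subset S_6$ are as in Table~\ref{tab:linear}. There $\mathsf C$ is the space of cubic forms in $y_1,y_2$, and $\mathsf Q$ is the space of quadratic forms in $y_1,y_2,z_1,z_2$. The notation $[k;w_1,\dots,w_4]$ stands for the elements of $S_6$ without terms of weight less than $k$, when $y_1,y_2,z_1,z_2$ have weights $w_1,\dots,w_4$.

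\begin{table}[ht]\caption{The linear families. For $2_R$, $w=z_1+r(y)$ with $r$ an arbitrary quadratic form. For $1_{24}$, $w=z_2+y_2^2$ and the weights refer to the coordinates $y_1,y_2,z_1,w$.}\label{tab:linear}
\begin{center}\small
\begin{tabular}{lllccc}
\toprule
$t$&$V$&$V'$&$\dim V,\dim V'$&$\dim T_t$&frames\\
\midrule
$4$&$\mathsf Q+\mathsf C$&$\mathsf Q+\mathsf C$&$14,14$&24&12\\
$3$&$z_1\sspan{y_1,y_2,z_1,z_2}+\mathsf C$&$\sspan{z_1}+\mathsf Q+\mathsf C$&$8,15$&20&9\\
$2_R$&$\sspan{z_iz_j,\,y_iw}$&$\sspan{w,\,z_iz_j,\,y_iz_j}+\mathsf C$&$5,12$&17&7\\
$2_E$&$\sspan{z_1^2,y_1z_1,y_1^2,y_1^3,y_1^2y_2,y_1y_2^2}$&$[2;2,1,2,1]$&$6,16$&19&9\\
$1_B$&$\sspan{z_1^2,y_1^3,x^2y_1^2,x^4y_1,x^6}$&$S_6$&$5,19$&21&11\\
$1_{222}$&$\sspan{z_1^2}+\mathsf C$&$[2;2,2,3,1]$&$5,17$&19&9\\
$1_{33}$&$\sspan{z_iz_j,\,y_1^3}$&$[3;2,1,3,3]$&$4,15$&16&7\\
$1_{24}$&$\sspan{z_1^2,y_1^3,y_1w}$&$[4;2,1,3,4]$&$3,12$&12&3\\
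\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Singularities on the canonical curve}\label{sec:onC}
\begin{lem}\label{lem:onC}
The surface $X$ has multiplicity at most $2$ at every point of $C$. If $p\in C$ is elliptic, then it has degree $1$, and in a suitable frame the pencil contains $z_1^2+b(x^2,y_1)$ and $p$ is given by $x=y_1=z_1=0$.
\end{lem}
\begin{proof}
Use \eqref{eq:normalform} and let $p\in C$ be singular on $X$, hence on $C=\{z_i^2+c_{f_i}(y)=0\}$. By admissibility we may assume $y_1(p)=0$ and $y_2(p),z_2(p)\ne0$. As $C$ is singular at $p$, we have $z_1(p)=0$ and $y_1^2\mid c_{f_1}$. In the \'etale chart $y_2=1$ the functions $x,y_1,z_1$ are local coordinates on $\{f_2=0\}$, the function $z_2$ is a unit, and
\[f_1=z_1^2+xz_2(\alpha_0+\alpha_1y_1+\alpha_2x^2)+\beta x^2+\gamma y_1^2+\delta x^2y_1+\varepsilon x^4+b(x^2,y_1)\]
for a binary cubic $b$. This gives the first claim, and $\alpha_0=0$.

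Suppose $p$ is elliptic. Then the quadratic part has rank one, so $\alpha_1=\beta=\gamma=0$. Since $c_{f_1}\ne0$, we may assume $b(0,y_1)=y_1^3$. The cubic part $y_1^3+\delta x^2y_1+\alpha_2z_2(p)x^3$ is non-zero, so $d=1$. It is a cube, because $p$ is not of type $D_n$. Hence $\delta=\alpha_2=0$. Finally $\varepsilon=0$, because $p$ is not of type $E_6$.
\end{proof}

The frames in the lemma are the adapted ones for type $1_B$. The member of the pencil which is singular at $p$ determines $z_1$ up to a scalar, and $y_1$ has to vanish at $p$. So $y_1,y_2,z_1,z_2$ depend on $2+3+1+5=11$ parameters. If $p$ is the only elliptic point, then $p_g(\tX)=1$, and $\tX$ is properly elliptic with $q=1$ by Theorem~\ref{thm:rough}. This is Type B of \cite{DR}.

\subsection{Rational and Enriques cases}\label{sec:rational}
Let $p\notin C$ be a singular point. If its embedding dimension is $4$, then the pencil lies in $\mathsf Q+\mathsf C$. This is the first row of Table~\ref{tab:linear}, and every frame is adapted.

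Otherwise the pencil is spanned by
\[f=Q+c,\qquad g=\lambda+Q'+c',\qquad Q,Q'\in\mathsf Q,\quad c,c'\in\mathsf C,\]
with a linear form $\lambda\ne0$. If the multiplicity is at least $3$, then $Q=\lambda\mu$ for a linear form $\mu$. As $q_f\ne0$, we have $\lambda\notin\sspan{y_1,y_2}$. Calling a frame adapted if $z_1\in\sspan\lambda$, we get the second row. Note that so far we have not used that $X$ is normal.

Now let $p$ be elliptic of degree $2$. By (E2) we have $Q=\nu^2+\lambda\mu$ with $\lambda,\nu$ independent, and $U:=\sspan{\lambda,\nu}=R_3\cap\fa_2$. On $\{g=0\}$ the function $f$ agrees with $\nu^2+c-\mu Q'$ up to terms of order at least $4$. Thus (E2) also gives
\begin{equation}\label{eq:cubic}
c=\mu Q'\quad\text{on the plane }\lambda=\nu=0.
\end{equation}
We have $W_2=U\cap\sspan{y_1,y_2}$, and $U\neq\sspan{y_1,y_2}$ because $q_f\ne0$.

\begin{description}
\item[Type $2_R$.] A frame is adapted if $z_1\in\sspan\lambda$ and $U=\sspan{z_1,z_2}$. Scale $g$ so that $\lambda=z_1$ and put $r(y)=Q'(y,0)$. By \eqref{eq:cubic}, $f$ is the sum of a quadratic form in $z$ and of $\mu(y,0)(z_1+r)$. This is the third row.
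\item[Type $2_E$.] A frame is adapted if $U=\sspan{y_1,z_1}$. Then $Q$ does not contain $z_2^2$, so $Q'$ does. In \eqref{eq:cubic} the left side is a multiple of $y_2^3$, while $Q'$ is not a multiple of $y_2^2$. Hence both sides vanish, that is, $y_1\mid c$ and $\mu\in U$. This is the fourth row.
\end{description}

If $p$ is the only elliptic point, then $W_2=H^0(2K_{\tX})$. By Theorem~\ref{thm:rough}, $\tX$ is then birational to an Enriques surface for type $2_E$, and rational for types $2_R$, $3$ and $4$.

\subsection{Surfaces with properly elliptic minimal resolution}\label{sec:elliptic}
\begin{lem}\label{lem:signature}
If $p\notin C$ is the only elliptic point of a normal $X$ and has degree $1$, then $\tX$ is properly elliptic and $p$ has one of the four types $1_{\mathbf m}$.
\end{lem}
\begin{proof}
Here $M=K_{\tX}$. Since $\dim R_2=3$ and $\dim\ko/\fa_2=2$, we have $W_2\neq0$, so $\tX$ is not rational. By Theorem~\ref{thm:rough} it is minimal properly elliptic. From $p\notin C$ we get $p_g=q=0$. So the base is $\IP^1$, and \eqref{eq:M} is the canonical bundle formula. Let $k$ be the degree of $E$ over the base; it is divisible by every $m_i$. The equation $K_{\tX}E=1$ reads
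\[\textstyle\sum(1-1/m_i)+(1-1/k)=2.\]
Its solutions $(\mathbf m;k)$ are $(2,2,2;2)$, $(3,3;3)$, $(2,4;4)$ and $(2,3;6)$.
\end{proof}

\begin{exam}\label{ex:33}
By the Jacobian criterion, the surface
\[z_1z_2=y_1^3,\qquad z_1^2+z_2^2+x^3(z_1+z_2)+y_2^3=0\]
is singular only at the origin. After eliminating $z_2$, the local equation has leading form $z_1(z_1+y_2^3)+y_1^3$ for the weights $1,2,3$ of $y_2,y_1,z_1$. So the origin is simple elliptic of degree $1$, and $y_2$ vanishes only to first order along $E$. Hence $h^0(2K_{\tX})=1$. The first lemma of \cite[Sect.~3.1]{DR} claims $h^0(2K_{\tX})=2$; its proof assumes that every bicanonical curve through $p$ contains $2E$.
\end{exam}

Now let $p$ be a point of type $1_{\mathbf m}$ on an arbitrary normal $X$. The divisor $M$ is nef and $ML=ME=1$. Therefore $v(s)\le m$ for every non-zero $s\in R_m$. In particular $W_3\cap R_2=0$, so bases of $W_2$ and $W_3$ extend to a frame. We use \eqref{eq:dims} freely.

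\begin{description}
\item[Type $1_{222}$.] A frame is adapted if $W_3=\sspan{z_1}$; automatically $W_2=\sspan{y_1,y_2}$. The five-dimensional space $\sspan{z_1^2}+\mathsf C$ maps to $W_6$, so it contains a member of the pencil. Since the frame generates $\fm$, we have $v(z_2)=1$, and no relation has a linear term in $z_2$.

\item[Type $1_{33}$.] A frame is adapted if $W_2=\sspan{y_1}$ and $W_3=\sspan{z_1,z_2}$. The four-dimensional space $\sspan{z_iz_j,y_1^3}$ maps to $W_6$, so it contains a member of the pencil. The elements $1,y_2,y_2^2,y_1$ span the four-dimensional space $\ko/\fa_3$. They are thus independent there, and occur in no relation.

\item[Type $1_{24}$.] There are $y_1\in W_2$, $z_1\in W_3$ and $w_0\in W_4$ with divisors $2F_2$, $F_1+F_2$ and $2F_1$. After scaling, $z_1^2=y_1w_0$. At a point of $C$ where $y_1$ vanishes, $w_0$ does not. So $w_0\in S_4$ contains $y_2^2$. Completing the square, we find $y_2$, unique up to a scalar, and a linear form $\ell$ such that $W_4=\sspan{y_1^2,w}$ with $w=y_2^2+\ell$.

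As $v(y_2)=1$ and $w\in\fa_4\subset\fm^2$, we have $v(\ell)=2$ and $\ell\in\fm^2$. Hence $\ell$ spans the kernel of $\sspan{y_1,y_2,z_1,z_2}\to\fm/\fm^2$. Since $v(z_1)=3$, it follows that $z_1\notin\fm^2$, which means $\bar z_1(P)\ne0$. The relation then gives $\bar y_1(P)\ne0$. So $\bar y_2,\bar y_1,\bar z_1$ generate $G$, and $z_2=\ell$ completes a frame. These are the adapted frames. As $G$ has no relations of degree less than $6$, no member of the pencil has terms of weight less than $4$ in $y_1,y_2,z_1,w$.
\end{description}
This gives the last three rows of Table~\ref{tab:linear}.

\subsection{The general member of the linear families}\label{sec:general}
\begin{proof}[Proof of Proposition~\ref{prop:T} for $t\ne1_{23}$]
Let $T_t$ be the family of pencils $\sspan{f,g}$ with $0\neq f\in V$ and $g\in V'$, where for $2_R$ also $r$ varies. The marked point is the origin, or for $1_B$ the point $x=y_1=z_1=0$. The family is irreducible and rational, and we have proved (1). For $t=4$ it is a Grassmannian of dimension $24$. Otherwise its dimension is $\dim V+\dim V'-3$, plus $3$ for $2_R$.

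Let $f,g$ be general. The system $V'$ has no base point except possibly the origin, and $q_f,c_f\ne0$. So the pencil is admissible. By Bertini's theorem, $\{f=0\}$ is quasi-smooth outside the base locus of $V$. For $2_E$ and $1_{24}$ this base locus is $\{y_1=z_1=0\}$, and there $\partial f/\partial y_1$ is a non-zero multiple of $y_2^2$ and of $w$, respectively. Thus $\{f=0\}$ is quasi-smooth outside the set $Z$ listed below. The third column shows that $Z$ meets $\{g=0\}$ only in the marked point. By Bertini's theorem for $V'$, this is the only singular point of $X$.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
$t$&$Z$&terms of $g|_Z$&sample $f$&sample $g$\\
\midrule
$3$&$y_1=y_2=z_1=0$&$z_2^2$&$z_1z_2+y_1^3+y_2^3$&$z_1-z_2^2$\\
$2_R$&$z_1=z_2=r=0$&general in $\mathsf C$&$z_1^2+z_2^2+y_2w$&$w-y_2^3$, \ $r=y_1^2$\\
$2_E$&$y_1=y_2=z_1=0$&$z_2^2$&$z_1^2+y_1^2+y_1y_2^2$&$z_1-z_2^2$\\
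$1_B$&$x=y_1=z_1=0$&$z_2^2,\ y_2^3$&$z_1^2+y_1^3+x^6$&$z_2^2+y_2^3$\\
$1_{222}$&$y_1=y_2=z_1=0$&$z_2^2$&$z_1^2+y_1^3+y_2^3$&$y_2-z_2^2$\\
$1_{33}$&$y_1=z_1=z_2=0$&$y_2^3$&$z_1^2+z_2^2+y_1^3$&$z_2-y_2^3$\\
$1_{24}$&$y_1=z_1=w=0$&$z_2^2$&$z_1^2+y_1^3+y_1w$&$w-z_2^2$\\
\bottomrule
\end{tabular}
\end{center}
For $t=4$ the set $Z$ is the origin, and the tangent cone is the cone over a smooth intersection of two quadrics. In the other cases we eliminate one variable by means of $g$. The leading form of $f$ then defines a cubic in $\IP^2$, a quartic in $\IP(1,1,2)$ or a sextic in $\IP(1,2,3)$, according to the degree of $t$. For the sample equations this curve is smooth, so it is smooth in general. Hence the marked point is simple elliptic of the right degree.

The type is $t$ and the given frame is adapted. For degree $2$ one reads this off from $U=\sspan{\lambda,\nu}$. For the types $1_{\mathbf m}$, the weights in Table~\ref{tab:linear} are the values of $v$, so Lemma~\ref{lem:signature} and \eqref{eq:dims} identify the type. This proves (2).

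It follows that the general fibre of $T_t\dashrightarrow\MG$ has the dimension of the variety of adapted frames. Counting the parameters for $y_1,y_2,z_1,z_2$ gives the last column of Table~\ref{tab:linear}, and (3) follows by subtraction.
\end{proof}

\subsection{Type $1_{23}$}\label{sec:23}
Here the conditions on the pencil are not linear, and we use separate notation. Let $s\in W_2$ and $t\in W_3$ have divisors $F_2$ and $F_1$. Then $\bar s$ and $\bar t$ have no common zero on $\mathrm{Proj}\,G$. Choose $y\in R_2$ with $v(y)=1$.

For $2\le m\le5$ we have $\dim W_m=1$ and $\dim\ko/\fa_m=1+\binom m2$, so $R_m\to\ko/\fa_m$ is surjective. We apply this three times.
\begin{itemize}
\item For $m=3$ we find $z\in R_3$ such that $\bar s,\bar z$ is a basis of $G_2$. Then $s,y,t,z$ is a frame, and
\[u=y^2-\beta z-\alpha s\in\fa_3\quad\text{for unique }\alpha,\beta\in\IC.\]
\item For $m=4$ we see that $\bar t,\bar s\bar y,\bar u$ is a basis of $G_3$. After adding a unique multiple of $s$ to $z$, which does not change $u$, we have
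\[w=yz-\gamma u-\delta t\in\fa_4\quad\text{for unique }\gamma,\delta\in\IC.\]
\item For $m=5$ we see that $\bar s^2,\bar y\bar t,\bar s\bar z,\bar w$ is a basis of $G_4$.
\end{itemize}
These frames are the adapted ones. The elements $s,y,t,z$ depend on $1+2+1+2=6$ parameters.

Put $J_0=\sspan{s^3,t^2}$ and $J=\sspan{st,su,s^2y,tz}+J_0$. Since $\bar s$ and $\bar t$ are coprime, $J/J_0$ maps isomorphically onto the four-dimensional space $\Lambda=\bar sG_3+\bar tG_2\subset G_5$.

\begin{lem}\label{lem:23}
In an adapted frame the pencil is spanned by
\begin{equation}\label{eq:23}
\begin{aligned}
f_1&=yu-\beta(w-as^2)+b_1yt+c_1sz+h_1,\\
f_2&=z^2-\gamma(w-as^2)+b_2yt+c_2sz+h_2,
\end{aligned}
\end{equation}
where $a,b_i,c_i\in\IC$, $h_i\in J$, and
\begin{equation}\label{eq:23cond}
\begin{gathered}
(\beta,\gamma)\ne(0,0),\qquad\alpha=\beta c_2-\gamma c_1,\qquad\delta=\gamma b_1-\beta b_2,\\
\beta h_2-\gamma h_1\equiv h_0:=-as^2y-b_1tz-c_2su+(b_2c_1-b_1c_2)st\pmod{J_0}.
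\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The space $S_6$ is the direct sum of $J$, of $\sspan{yu,z^2}$, and of the span of
\[1,\ y,\ s,\ z,\ t,\ sy,\ u,\ s^2,\ yt,\ sz,\ w.\]
These eleven elements have independent leading forms. So a relation involves none of the first seven. A relation without $yu$ and $z^2$ lies in $J_0$, and is therefore zero. Hence the pencil has a basis
\[f_1=yu-e_1w+a_1s^2+b_1yt+c_1sz+h_1,\qquad f_2=z^2-e_2w+a_2s^2+b_2yt+c_2sz+h_2,\]
with constants $e_i,a_i,b_i,c_i$ and $h_i\in J$. The polynomial
\[yw-zu=\beta z^2-\gamma yu+\alpha sz-\delta yt\]
lies in $\fa_5$. Comparing it with $\beta f_2-\gamma f_1$ in $G_4$ gives $\beta e_2=\gamma e_1$, $\beta a_2=\gamma a_1$ and the formulas for $\alpha$ and $\delta$. Thus, as polynomials,
\begin{equation}\label{eq:syz}
\beta f_2-\gamma f_1=yw-zu+h,\qquad h=\beta h_2-\gamma h_1.
\end{equation}
If $\beta=\gamma=0$, then $\alpha=0$ and $y^2\in\fa_3$, which is absurd. So $(e_1,e_2)=e(\beta,\gamma)$ and $(a_1,a_2)=a(\beta,\gamma)$ for some $e,a\in\IC$.

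Put $\Phi=e\,yw-zu+h_0=y(ew-as^2)-(z+c_2s)(u+b_1t)+b_2c_1st$. Expanding shows
\begin{equation}\label{eq:Phi}
\begin{aligned}
\beta\Phi&=y(h_1-f_1)+(u+b_1t)u+c_1sw,\\
\gamma\Phi&=y(h_2-f_2)+(z+c_2s)w+b_2tu.
\end{aligned}
\end{equation}
Hence $\Phi\in\fa_6$, and \eqref{eq:syz} gives $(e-1)yw+h_0-h\in\fa_6$.

We claim that $\bar y\bar w\notin\Lambda$. Otherwise $\bar yG_4\subset\Lambda$, with equality for dimension reasons. Then all of $\bar sG_3$ and $\bar tG_2$ would vanish at $P$, and so would $\bar s$ and $\bar t$, a contradiction. It follows that $e=1$ and $h\equiv h_0\pmod{J_0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T} for type $1_{23}$]
Let $T_{1_{23}}$ be the variety of parameters satisfying \eqref{eq:23cond}. It is a bundle of affine spaces of dimension $5+8$ over $\{(\beta,\gamma)\ne0\}$. So it is irreducible and rational of dimension $15$, and (1) is Lemma~\ref{lem:23}.

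Take parameters with $\beta\gamma\ne0$. The coefficient of $z$ in $f_1$ is $-\beta^2\gamma$, so $y,s,t$ are local coordinates on $\{f_1=0\}$. Give them weights $1,2,3$. On this hypersurface
\[\beta w=yu+\beta as^2+b_1yt+c_1sz+h_1,\qquad\gamma u=yz-\delta t-w,\qquad\beta z=y^2-\alpha s-u.\]
Using these equations in turn, we find that $w,u,z$ have weighted order at least $2$, then that $w,u$ have order at least $3$, and then that $w$ has order at least $4$. By the first line of \eqref{eq:Phi} and by \eqref{eq:syz}, both $\Phi$ and $f_2$ have order at least $6$.

On the plane $\Pi=\{s=t=0\}\cong\IP(1,2,3)$ the sextics $f_1,f_2$ reduce to $y^3,z^2$ modulo $x$. So $X\cap\Pi$ has length $6$ and lies in $\{x\ne0\}$. The origin contributes at least $6$. Hence $X\cap\Pi$ is supported at the origin, and $y^6$ occurs in the expansion of $f_2$ on $\{f_1=0\}$.

We may add arbitrary elements of $J_0=\sspan{s^3,t^2}$ to $h_1$ and to $h_2$. For general ones, Bertini's theorem shows that the pencil is admissible and that $X$ is smooth outside $\Pi$. It also shows that the leading form of $f_2$, which contains $y^6$, defines a smooth curve. So the origin is the only singularity, and it is simple elliptic of degree $1$.

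Modulo $\bar s,\bar t$ we have $\bar z=\bar y^2/\beta$ and $\bar u=\bar y^3/(\beta\gamma)$. Thus $1,y,s,z,t,sy,u$ have independent leading forms, so $W_3=\sspan t$ and $W_4=\sspan{s^2}$. By Lemma~\ref{lem:signature} and \eqref{eq:dims} the type is $1_{23}$, and the frame is adapted. An adapted frame determines all parameters, so the number of moduli is $15-6=9$.
\end{proof}

\subsection{Torus and bielliptic cases}\label{sec:kappa0}
In this section and the next, $X$ has two elliptic points $p_1,p_2$, with exceptional curves $E_1,E_2$ and degrees $d_1,d_2$. For $p_1$ we have $M=K_{\tX}+E_2$, and vice versa. We will construct families of triples $(\tX,E_1,E_2)$. Since $h^0(mL)$ is constant in them, they contract to flat families of stable surfaces.

Suppose $\kappa(\tX)=0$. By \cite[Sect.~3.3, 3.4]{DR}, $\tX$ is the blow-up of a surface $Y$ in the common point of two elliptic curves $\bar E_1,\bar E_2$, and there are the following possibilities, all of which occur.

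If $Y$ is abelian, then $Y=\bar E_1\times\bar E_2$. This is a unirational family with two moduli. As $p_g(\tX)=1$, both points lie on $C$ and have type $1_B$.

Otherwise $Y=(A\times B)/(\IZ/k)$ with $k\in\{2,3,4,6\}$, the curve $\bar E_2$ is an Albanese fibre, and $k\bar E_1$ is a fibre of $\pi\colon Y\to B/(\IZ/k)=\IP^1$. The data are the curve $A$ with a point of order $k$, together with an arbitrary $B$ if $k=2$. The modular curves in question are irreducible and rational. So we get one irreducible unirational family for each $k$, with $2,1,1,1$ moduli.

The map $H^1(\ko_Y)\to H^1(\ko_{\bar E_2})$ is zero. By the residue sequence $K_{\tX}+E_2$ is effective, so $p_1$ has type $1_B$. Further, $K_Y\sim\pi^*\ko(-2)+\sum(m_i-1)F_i$ with multiplicities $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The divisor $K_{\tX}+E_1$ is the pullback of $K_Y+\bar E_1$. Hence $p_2$ has type $1_{222}$, $1_{33}$, $1_{24}$ or $1_{23}$, respectively.

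\subsection{Minimal resolution ruled over an elliptic curve}\label{sec:ruled}
Let $\tX\to B$ be the ruling, $F$ a fibre, and $n_i=E_iF\ge1$. Choose a contraction $\sigma\colon\tX\to Y$ onto a $\IP^1$-bundle, with total exceptional classes $e_1,\dots,e_r$. From $L^2=1$ we get $r=d_1+d_2-1$. Put
\[\bar E_i=\sigma(E_i),\qquad\nu_j=E_1e_j,\qquad\mu_j=E_2e_j.\]

\begin{lem}\label{lem:numerics}
For a suitable numbering and a suitable $\sigma$, one of the following holds.
\begin{center}
\begin{tabular}{cccl}
\toprule
Case&$(n_1,n_2)$&$(d_1,d_2)$&$(\nu_j,\mu_j)$\\
\midrule
\textup{(a)}&$(2,2)$&$(2,2)$&$(1,1),(1,1),(2,0)$\\
\textup{(b)}&$(1,4)$&$(1,2)$&$(1,1),(1,1)$\\
\textup{(c)}&$(1,3)$&$(1,3)$&$(1,1),(1,1),(1,1)$\\
\textup{(d)}&$(2,3)$&$(1,2)$&$(2,1),(1,1)$\\
\textup{(e)}&$(4,3)$&$(1,1)$&$(3,1)$\\
\bottomrule
\end{tabular}
\end{center}
Conversely, every elliptic ruled surface with two disjoint smooth elliptic curves having these invariants is the minimal resolution of a surface in $\MG$ whose elliptic points are the images of the two curves.
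\end{lem}
\begin{proof}
Every divisor $N$ on $Y$ satisfies $N^2+(NF)(NK_Y)=0$, as one checks in the basis $K_Y,F$. On $\tX$ this becomes
\[\textstyle\sum_j(Ne_j)\bigl(N(F-e_j)\bigr)=N^2+(NF)(NK_{\tX}).\]
Put $\ell=LF=n_1+n_2-2$ and $k_j=Le_j=\nu_j+\mu_j-1$. Taking $N=L,E_1,E_2$ we get
\begin{equation}\label{eq:num}
\textstyle\sum k_j(\ell-k_j)=\ell+1,\quad\sum\nu_j(n_1-\nu_j)=(n_1-1)d_1,\quad\sum\mu_j(n_2-\mu_j)=(n_2-1)d_2.
\end{equation}
The classes $e_j$ and $F-e_j$ are effective and contain $(-1)$-curves, on which $L$ is positive. So $1\le k_j\le\ell-1$, $0\le\nu_j\le n_1$ and $0\le\mu_j\le n_2$.

Let $r=1$, so $d_1=d_2=1$. The first equation reads $(k_1-1)(\ell-k_1-1)=2$. Hence $E_1+E_2$ has degrees $3$ and $4$ on the two components of the reducible fibre. By the other equations $E_i$ has degrees $1$ and $n_i-1$ on them. This gives (e).

Let $r\ge2$. Each term of the first sum is at least $\ell-1$, so $\ell\le3$, and $(r,\ell)$ is $(2,3)$ or $(3,2)$. Assume $n_1\le n_2$. The multiplicities of the $(-1)$-curves in a reducible fibre add up to at least $2$. So we can choose $\sigma$ step by step such that all $\mu_j\le n_2/2$.
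\begin{itemize}
\item If $r=3$, then $\nu_j+\mu_j=2$ and $d_1+d_2=4$. For $(n_1,n_2)=(1,3)$ all pairs $(\nu_j,\mu_j)$ equal $(1,1)$, which is (c). For $(2,2)$ the pairs are $(1,1)$ or $(2,0)$, and both $d_i$ count the former. This is (a).
\item If $r=2$, then $\nu_j+\mu_j\in\{2,3\}$ and $d_1+d_2=3$. For $(1,4)$ we have $\mu_j\in\{1,2\}$. The last sum in \eqref{eq:num} is divisible by $3$, so $\mu_j=\nu_j=1$, which is (b). For $(2,3)$ the pairs are $(1,1)$, $(2,1)$ or $(2,0)$. Then $d_1$ counts the first kind and $d_2$ the first two kinds. This is (d).
\end{itemize}

For the converse put $L=K_{\tX}+E_1+E_2$. Then $L^2=1$ and $LE_i=0$, and $L$ is effective by the residue sequence. Every $(-1)$-curve has class $e_j$ or $F-e_j$, and $L$ is positive on these. Let $\Gamma\ne E_1,E_2$ be an irreducible curve with $L\Gamma\le0$. Then $\Gamma^2<0$ and $K_{\tX}\Gamma\le0$. So $\Gamma$ is a $(-2)$-curve disjoint from $E_1+E_2$. Hence $L$ is nef and big, and it is semi-ample by abundance for log canonical surfaces \cite{Fuj12}. The associated model has two simple elliptic points and rational double points. It is Gorenstein stable with $K^2=1$ and $\chi=2$.
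\end{proof}

\begin{lem}\label{lem:multisection}
Let $Y\to B$ be a $\IP^1$-bundle and $A\subset Y$ a smooth elliptic curve of degree $n\ge3$ over $B$, with Galois group $\Sigma$. Then $Y\cong(A\times\IP^1)/\Sigma$ for a faithful action of $\Sigma$ on $\IP^1$, and $A$ is a non-multiple fibre of $\pi\colon Y\to\IP^1/\Sigma$. If $n=4$ and $A$ has degree $2$ on some curve, then $\Sigma\cong(\IZ/2)^2$.
\end{lem}
\begin{proof}
The bundle $A\times_BY$ has $n\geq 3$ disjoint sections. So it is trivial and these sections are constant. Morphisms $A\to\mathrm{PGL}_2$ are constant, so $\Sigma$ acts diagonally. It permutes the $n$ sections simply transitively. If $\Sigma$ is cyclic, then $\pi$ has a fibre of multiplicity $n$, and the class of $A$ is divisible by $n$.
\end{proof}

\begin{lem}\label{lem:ruledtypes}
In Cases \textup{(a)--(e)} the types of $p_1,p_2$ are as in Table~\ref{tab:overview}.
\end{lem}
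\begin{proof}
In (b)--(e) all $\mu_j$ equal $1$. So $\bar E_2$ is smooth and $K_{\tX}+E_2=\sigma^*(K_Y+\bar E_2)$. By Lemma~\ref{lem:multisection}, $\bar E_2$ is a fibre of an elliptic fibration with multiple fibres $(2,2,2)$ in (b) and $(3,3)$ otherwise. The canonical bundle formula for $Y$ now gives \eqref{eq:M} for $p_1$. In (e) we may also contract the other $(-1)$-curve. Then the image of $E_1$ is smooth and meets the image of $E_2$ with multiplicity $2$. So $E_1\to B$ has group $(\IZ/2)^2$, and $p_2$ has type $1_{222}$.

For a point of degree $2$ write $M=K_{\tX}+E'$. If $E'F=1$, then $MF<0$ and $W_2=0$. If $E'F=2$, let $\theta$ be the pullback of the $2$-torsion bundle on $B$ that defines $E'\to B$. Then $H^1(K_{\tX}+\theta)=0$ and $M+\theta$ is trivial on $E'$. So $M+\theta$ is effective, and $W_2\neq0$.
\end{proof}

\begin{prop}\label{prop:ruled}
Each of the Cases \textup{(a)--(e)} gives a non-empty irreducible unirational locus in $\MG$. The dimensions are $2,2,2,1,1$.
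\end{prop}
\begin{proof}
\emph{Case (a).} Both points have type $2_E$. Let $P_i=\varphi(p_i)$. The equations in Table~\ref{tab:linear} show that $\varphi^{-1}(P_i)=\{p_i\}$, so $P_1\ne P_2$. After completing the square, they also show that the member of the pencil singular at $p_i$ is
\[f_i=z_i^2-\ell_iQ_i.\]
Here $z_i\in S_3$, and $\ell_i$, $Q_i$ are a line and a conic in the bicanonical plane. The cubic $\ell_iQ_i$ is reduced because $X$ is normal, and $Q_i$ meets $\ell_i$ only in $P_i$. A reduced cubic has at most one such point. So $f_1,f_2$ span the pencil. By admissibility $z_1,z_2$ belong to a frame and the two cubics are coprime.

Since $\varphi^{-1}(P_1)$ is a single point, $z_2(p_1)=0$. By Section~\ref{sec:rational}, the linear part of $f_2$ at $p_1$ is a non-zero element of $\sspan{\ell_1,z_1}$. Therefore $\ell_2Q_2$ is smooth at $P_1$ with tangent $\ell_1\ne\ell_2$. Thus $P_1\notin\ell_2$, and $Q_2$ is tangent to $\ell_1$ at $P_1$. The same holds with the indices exchanged. If $m$ is the line through $P_1$ and $P_2$, then $\ell_1,\ell_2,m$ are coordinates on the plane and $Q_i\in\sspan{\ell_1\ell_2,m^2}$. By admissibility the line $x^2=0$ avoids the three coordinate points. After scaling, $X$ is the bi-double cover
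\begin{equation}\label{eq:bidouble}
z_1^2=\ell_1(\ell_1\ell_2-am^2),\qquad z_2^2=\ell_2(\ell_1\ell_2-bm^2),\qquad x^2=\ell_1+\ell_2+m,
\end{equation}
with $ab(a-b)\ne0$, and $X$ determines $\{a,b\}$.

Conversely, for general $a,b$ the surface \eqref{eq:bidouble} is smooth except over $P_1$ and $P_2$. Over $P_1$ it has the equation $z_1^2=(z_2^2+bm^2)(z_2^2+(b-a)m^2)$, and similarly over $P_2$. These are simple elliptic points of degree $2$, so we are in Case (a).

\emph{Case (b).} By Lemma~\ref{lem:multisection}, $-K_Y$ is nef, so $Y$ has no section of negative square. The section $\bar E_1$ has square $1$. Hence $Y$ is the symmetric square $S^2B$ \cite[V.2]{Har77}. The curve $\bar E_2$ is a non-multiple fibre of the difference map $S^2B\to B/\pm1$. Translations of $B$ preserve these fibres and act transitively on the sections of square $1$. So we may assume
\[\bar E_1=\{\{0,b\}\mid b\in B\},\qquad\bar E_2=\{\{b,b+c\}\mid b\in B\},\qquad 2c\ne0.\]
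These curves meet transversally in $\{0,c\}$ and $\{0,-c\}$, and $\tX$ is the blow-up of the two points. By Lemma~\ref{lem:numerics} every pair $(B,c)$ occurs. The reducible fibres lie over $\pm c$, so $X$ determines $(B,c)$ up to finitely many choices. Such pairs form an irreducible unirational family of dimension $2$.

\emph{Cases (c), (d), (e).} By Lemma~\ref{lem:multisection}, $Y=(A\times\IP^1)/\sspan\tau$ with $A\cong E_2$. Here $\tau$ acts on $A$ by a translation of order $3$, and on the coordinate $w$ of $\IP^1$ by a primitive cube root of unity $\omega$. The curve $\bar E_2$ is a fibre $w^3=c$ with $c\in\IC^*$.

As $n_1$ is prime to $3$, the curve $H=E_1\times_BA$ is connected, hence elliptic. We have $E_1=H/\sspan\tau$ and $A=H/N$ for a group $N$ of translations of order $n_1\in\{1,2,4\}$. By the proof of Lemma~\ref{lem:ruledtypes}, $N\subset H[2]$. The map $E_1\to Y$ lifts to $H\to A\times\IP^1$. Its second component is a function $w$ on $H$ with $\tau^*w=\omega w$, of degree $\bar E_1\bar E_2=\sum\nu_j\mu_j=3$.

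The zeros and the poles of such a function each form one $\tau$-orbit. The quotient of two such functions with the same poles descends to a function on $E_1$ with at most one simple pole, so it is constant. Thus $w$ is unique up to translation and scaling. Using the Hesse normal form \cite{AD09} we may assume
\[H=\{X_0^3+X_1^3+X_2^3=3\lambda X_0X_1X_2\},\qquad\tau=\mathrm{diag}(1,\omega,\omega^2),\qquad w=X_1/X_0.\]
With origin $(1:-1:0)$, the inversion exchanges $X_0$ and $X_1$. So $w=1$ at all three points of order $2$.

Now start from any smooth such $H$ and any $N\subset H[2]$, and define $Y$ and $E_1\to Y$ as above. This map is birational onto its image $\bar E_1$, since $n_1=|N|$ is prime to $3$. Intersecting with $F$ and $\bar E_2\equiv-\frac32K_Y$ gives $\bar E_1\equiv-\frac{n_1}2K_Y+F$. Hence $\bar E_1^2=2n_1$ and $p_a(\bar E_1)=n_1$.
\begin{itemize}
\item If $n_1=1$, then $\bar E_1$ is smooth, and $c$ is arbitrary.
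\item If $n_1=2$, the two points of order $2$ outside $N$ have the same image. So $\bar E_1$ has a node on the fibre $w^3=1$, and no other singularity.
\item If $n_1=4$, all three points of order $2$ have the same image. So $\bar E_1$ has an ordinary triple point on the fibre $w^3=1$, and no other singularity.
\end{itemize}
In the last two cases $\bar E_2$ must contain the singular point, so $c=1$. In all three cases $\tX$ is obtained by blowing up common points of the two curves until they are disjoint. This produces the invariants of Lemma~\ref{lem:numerics}, so all these data occur.

The parameters are $(\lambda,c)$ in (c) and $\lambda$ in (e). In (d) they are $\lambda$ and a point $(1:1:\xi)$ of order $2$, so that $\lambda=(2+\xi^3)/(3\xi)$. These parameter spaces are irreducible and rational. The curve $E_1$ determines $\lambda$ up to finitely many choices. In (c) the same holds for $c$: there are finitely many $\sigma$, and $w^3\colon E_1\to\IP^1$ has a branch point other than $0,\infty$, which fixes the scale of $w^3$.
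\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}
Part (1) follows from Lemma~\ref{lem:signature} if there is one elliptic point, and from Section~\ref{sec:kappa0} and Lemma~\ref{lem:ruledtypes} if there are two. By Proposition~\ref{prop:T}, $\fN(t)$ is contained in the image of the stable members of $T_t$, and it contains the image of a dense open subset. With Theorem~\ref{thm:ring}, Section~\ref{sec:kappa0} and Proposition~\ref{prop:ruled} this gives (2). Proposition~\ref{prop:T} also shows that every normal surface with a point of type $t$ lies in $\overline{\fN(t)}$. As $\fN(\emptyset)$ is dense, this is the ``if'' part of (3).

For the converse, let $p\in X$ be simple elliptic, let $X_p$ be the resolution of $X$ at $p$ only, and put
\[I(X,p)=(d,\pi_1(X_p)).\]
We claim that $I$ is constant in a deformation over a disc in which $p$ stays elliptic. By (E4) the degree is constant and the surfaces $X_p$ form a family. Up to homotopy, its central fibre is obtained from a nearby fibre by collapsing the parts in the Milnor balls of the remaining singularities. These singularities are isolated complete intersections, so their Milnor fibres are simply connected \cite{Ham71}. A singular nearby fibre in a Milnor ball is a Milnor fibre with some connected subsets collapsed, so it is simply connected too. This proves the claim.

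On $\fN(t)$ we have $\pi_1(X_p)=\pi_1(\tX)$. This group is trivial for $4,3,2_R$, it is $\IZ/2$ for $2_E$, and it is infinite for $1_B$. For $1_{222},1_{33},1_{24},1_{23}$ it is the orbifold fundamental group of the base \cite[Ch.~II]{FM94}, namely $(\IZ/2)^2$, $\IZ/3$, $\IZ/2$ and the trivial group. So $I$ distinguishes the nine strata $\fN(t)$. By Proposition~\ref{prop:T} and the claim, it determines the type of every simple elliptic point.

Now suppose $\fN(\mathbf t)\subset\overline{\fN(\mathbf t')}$, and choose $X\in\fN(\mathbf t)$ without cusps. It is the central fibre of a family over a disc whose other fibres are in $\fN(\mathbf t')$. After a base change their elliptic points form sections. Rational double points deform only to rational double points or smooth points, so by (E4) these sections pass through distinct elliptic points of $X$. The type is constant along them, hence $\mathbf t'$ is a sublist of $\mathbf t$.\qed

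\begin{rem}
Part (3) concerns containment. We do not claim that the closure of a stratum is a union of strata: cusps can deform to elliptic points of smaller degree, as discussed for $\chi=3$ in \cite{FG24}.
\end{rem}

\section{Strata of non-normal surfaces}
\subsection{The normalisation}
Let $X$ be non-normal with normalisation $\bar X$. Let $D\subset X$ and $\bar D\subset\bar X$ be the conductor curves and $\bar L=K_{\bar X}+\bar D$. We recall some facts from \cite[Ch.~5]{Kol13}, \cite{FPR15} and \cite[Sect.~4]{DR}.

The curve $\bar D$ is nodal. Its normalisation carries an involution $\tau$ which permutes the preimages of the nodes without fixed points. The curve $D$ is obtained from $\bar D$ by the identifications that $\tau$ prescribes, and $X$ is the pushout of $\bar X\leftarrow\bar D\to D$. A section of $m\bar L$ descends to $X$ if and only if $\tau$ acts on its residue by $(-1)^m$. There are the following possibilities.
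\begin{description}
\item[$(P)$] $\bar X=\IP^2$ and $\bar D$ is a quartic with at least three nodes.
\item[$(dP)$, $(E_-)$] $\bar X$ is a del Pezzo surface of degree $1$, possibly with an elliptic point. Here $\bar D\in|2\bar L|$, $h^0(\bar L)=2$ and $h^0(2\bar L)=4$.
\item[$(E_+)$] $\bar X=S^2B$ for an elliptic curve $B$, and $h^0(\bar L)=1$. Up to translation, $\bar D$ belongs to a fixed pencil of trisections of arithmetic genus $2$, whose general member is smooth.
\end{description}

Let $\fS$ be the locus of surfaces of type $(E_+)$. Let $\fP$ be the locus of surfaces of type $(P)$ with $\bar D$ irreducible. By \cite[Sect.~4.2]{DR}, $\fP$ is an irreducible family with two parameters, which describe six points on $\IP^1$ in involution. So $\dim\fP=2$. Finally, let $\fD$ be the locus of surfaces whose pencil has a non-zero member $z^2-\ell m^2$ with $z\in S_3$ and $\ell,m\in S_2$.

\begin{thm}\label{thm:boundary}
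\begin{enumerate}
\item The non-normal locus in $\MG$ has exactly three irreducible components $\fD$, $\overline\fS$ and $\overline\fP$, of dimensions $10$, $2$ and $2$.
\item The boundary $\MG\setminus\mathfrak M_{1,2}$ has exactly eleven irreducible components, namely $\fD$, $\overline\fS$ and the nine closures $\overline{\fN(t)}$. Their dimensions are $12$, $11$, $10$ (five times), $9$ (three times) and $2$.
\end{enumerate}
\end{thm}

\subsection{Cases $(dP)$, $(E_-)$ and $(E_+)$}
\begin{lem}\label{lem:D}
The locus $\fD$ is closed and irreducible of dimension $10$. It consists of non-normal surfaces and is disjoint from $\fS$ and $\fP$. Its general member has only normal crossings and pinch points.
\end{lem}
\begin{proof}
Irreducibility is clear. A sextic $f$ with $q_f\ne0$ has the form $z^2-b(x^2,y)$ if and only if $\partial f/\partial z_1$ and $\partial f/\partial z_2$ are linearly dependent. The cubic $b$ then depends regularly on $f$, and non-reduced cubics form a closed set. So $\fD$ is closed.

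The general member is $\{z_1^2-y_1y_2^2=g=0\}$ with $g$ general, and Bertini's theorem gives its singularities. These pencils form a $\IP^{17}$. The first equation is the unique member singular along $D$. The frames in which it has this form depend on $2$ parameters for $y_1,y_2,z_1$ and $5$ for $z_2$. So $\dim\fD=10$.

Every $X\in\fD$ is singular along the curve $\{z=m=0\}\cap X$, which has canonical degree $1$. This excludes $\fP$, where the singular locus is irreducible of degree $2$. Moreover $z/m$ has square $\ell$, and $\ell\notin\sspan{x^2}$ by admissibility. So $z/m$ is a section of $\bar L$ independent of $x$, which excludes $\fS$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $R'$ be a graded ring between $R$ and $\bigoplus H^0(m\bar L)$ with $\dim R_1'=2$ and $\dim R'_2=4$. Suppose $\delta R'\subset R$ for some $0\ne\delta\in R_2'$. Then $X\in\fD$. In particular, $\fD$ contains all surfaces of type $(dP)$ or $(E_-)$.
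\end{lem}
\begin{proof}
Write $R_1'=\sspan{x,x'}$. The set $C\cap D$ is finite, because $C$ is a reduced Cartier divisor. If $xx'\in R_2$, then $x'$ is a section of $K_X$ outside this set, hence on $X$. This contradicts $p_g(X)=1$. So $R_2'=R_2\oplus\sspan{xx'}$, and after adding a multiple of $x$ to $x'$ we have $\ell=x'^2\in R_2$. With $z=x'\delta$ we get the relation $z^2=\ell\delta^2$. It is non-trivial because $\ell$ is not a square in $S$. For the last claim take $R'=\bigoplus H^0(m\bar L)$, and let $\delta$ be the equation of $\bar D$.
\end{proof}

Thus $\fD$ is the closure of the ten-dimensional family found in \cite[Sect.~4.3]{DR}.

\begin{lem}\label{lem:S}
The locus $\fS$ is irreducible of dimension $2$. Its general member has only normal crossings and pinch points.
\end{lem}
\begin{proof}
We have $K_XD=1$ and $\chi(\ko_D)=2-\chi(\ko_{\bar X})+\chi(\ko_{\bar D})=1$, so $D\cong\IP^1$. If $\bar D$ were reducible, both of its components would be rational, hence contained in fibres of $S^2B\to B$. This is impossible. So $\bar D$ is integral, and the double cover $\bar D\to D$ is its canonical map. Thus $X$ is determined by $B$ and an integral nodal member of the pencil, and these data form an irreducible family with two moduli.

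The gluing can be done in families. Indeed, $\ko_X$ is the kernel of $\ko_{\bar X}\to\ko_{\bar D}/\ko_D$. In a family the last sheaf is flat, because $\ko_D\to\ko_{\bar D}$ is injective on every fibre. So the pushout is flat and commutes with restriction to fibres. The last claim holds because the general $\bar D$ is smooth.
\end{proof}

\subsection{Case $(P)$}
Let $\bar\mu$ be the number of nodes of $\bar D$, let $\mu_1$ be the number of their images in $X$, and let $\rho$ be the number of fixed points of $\tau$. By \cite[Lem.~3.5]{FPR15} and $\chi(\ko_D)=-1$ we have
\begin{equation}\label{eq:nodes}
\bar\mu=\rho/2+2\mu_1.
\end{equation}
The images of the nodes are degenerate cusps. We call the number of nodes over such a point its \emph{size}. The involution $\tau$ descends to $\bar D$ near the nodes over a point of size at most $2$. For size $1$ it exchanges the two branches of the node, and for size $2$ it exchanges the two nodes. Note also that $\tau$ cannot preserve a line in $\bar D$, which carries three marked points.

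The next lemma also relates the reducible quartics to the irreducible ones, a point left open at the end of \cite[Sect.~4.2]{DR}.

\begin{lem}\label{lem:P}
A surface $X$ of type $(P)$ has a degenerate cusp of size at least $3$, and it lies in $\overline{\fN(3)}\cup\overline{\fN(4)}$. If there is one of size at least $4$, then $X\in\fD$. Otherwise $X\in\overline\fP$.
\end{lem}
\begin{proof}
If all sizes are at most $2$, then \eqref{eq:nodes} forces $\rho=0$ and all sizes equal to $2$. So $\tau$ induces a fixed-point-free involution of $\bar D$. As observed in \cite[Sect.~4.2]{DR}, this is impossible: $\bar D$ is canonically embedded, so the involution extends to $\IP^2$ and fixes a line pointwise.

At a point of size at least $3$ the surface has at least three branches, hence multiplicity at least $3$. The point is not on $C$ by Lemma~\ref{lem:onC}. By the beginning of Section~\ref{sec:rational}, $X$ occurs in $T_3$ or $T_4$.

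Suppose some size is at least $4$. Then $\bar D$ is reducible, and it is not the union of a line and an irreducible cubic. By \eqref{eq:nodes} there are three possibilities.
\begin{itemize}
\item Two smooth conics, with $\mu_1=1$ and $\rho=4$. Then $\tau$ preserves both.
\item A conic and two lines, with $\rho=2$ and $\mu_1=2$. The second point has size $1$, so it is the image of the intersection of the lines.
\item Four lines, with $\rho=0$ and $\mu_1=3$. The two other points have size $1$. They are the images of the intersections of the lines exchanged by $\tau$.
\end{itemize}
In each case $\bar D$ is a union of two reduced conics $\bar D_i=\{\delta_i=0\}$, on each of which $\tau$ induces an involution. In suitable coordinates $\delta_1=c^2-q(a,b)$, and $\tau$ acts on $\bar D_1$ by $c\mapsto-c$. The divisor of $\delta_2$ on $\bar D_1$ is invariant and avoids the fixed points, so $\delta_2|_{\bar D_1}$ is invariant. Hence the residue along $\bar D_1$ of the logarithmic form with denominator $\delta_1\delta_2$ is anti-invariant. So the descent condition along $\bar D_1$ for a polynomial is that its restriction be invariant. Let $R'$ be the ring of such polynomials. Then $R_1'=\sspan{a,b}$, $R_2'=\sspan{a^2,ab,b^2,c^2}$ and $\delta_2R'\subset R$. So $X\in\fD$ by Lemma~\ref{lem:criterion}.

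Now suppose the maximal size is $3$. It occurs only once, since $\bar\mu=6$ implies $\rho=0$ and $\mu_1=3$. Let $\hat D$ be the normalisation of $\bar D$ at the three corresponding nodes. Then $\tau$ acts on $\hat D$. If $\hat D$ were disconnected, it would be the disjoint union of a line and a cubic, and $\tau$ would preserve the line. So $\hat D$, with its six marked points, is a stable pointed curve of genus $0$.

At a node of $\hat D$ fixed by $\tau$ the branches are exchanged, so $\tau$ fixes the smoothing parameter. Hence $\hat D$ has a $\tau$-equivariant smoothing. Gluing the marked points in pairs again, we obtain a deformation of $\bar D$. Its fibres are plane quartics, because very ampleness of the canonical sheaf is an open condition. Identifying the three marked points of $\hat D/\tau$ in the family gives a compatible deformation of $D$. As in the proof of Lemma~\ref{lem:S}, the pushout is a flat deformation of $X$. Its general fibre lies in $\fP$.
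\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}
By Lemmas~\ref{lem:criterion} and~\ref{lem:P}, the non-normal locus is $\fD\cup\overline\fS\cup\overline\fP$, and all three sets are irreducible. The loci $\fS$ and $\fP$ are disjoint and have the same dimension, and neither meets the closed set $\fD$. This proves (1).

By Theorem~\ref{thm:normal}, every normal surface in the boundary lies in some $\overline{\fN(t)}$. By Lemma~\ref{lem:P} the same is true for $\fP$. So the eleven irreducible closed sets in (2) cover the boundary. It remains to see that none of them contains another. Among the $\overline{\fN(t)}$ this is Theorem~\ref{thm:normal}(3), and for $\fD$ and $\overline\fS$ it is part (1). No $\fN(t)$ lies in the non-normal locus. Finally, normal crossings and pinch points deform only to smooth points, to singularities of the same two kinds, and to rational double points. So the general members of $\fD$ and $\fS$ are not limits of surfaces with elliptic singularities.\qed

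\begin{thebibliography}{FPR17}
\bibitem[AD09]{AD09} M.~Artebani and I.~Dolgachev. The Hesse pencil of plane cubic curves. \emph{Enseign. Math.} 55 (2009), 235--273.
\bibitem[Ant20]{Ant20} B.~Anthes. Gorenstein stable surfaces with $K_X^2=2$ and $\chi(\ko_X)=4$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020), 1137--1186.
\bibitem[Cat79]{Cat79} F.~Catanese. Surfaces with $K^2=p_g=1$ and their period mapping. In \emph{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, 1--29. Springer, 1979.
\bibitem[Cat80]{Cat80} F.~Catanese. The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem. \emph{Compositio Math.} 41 (1980), 401--414.
\bibitem[DR]{DR} A.~T. Do and S.~Rollenske. Gorenstein stable surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$. arXiv:2109.11966.
\bibitem[FG24]{FG24} R.~Friedman and P.~Griffiths. Deformations of I-surfaces with elliptic singularities. arXiv:2402.17677.
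\bibitem[FM94]{FM94} R.~Friedman and J.~W. Morgan. \emph{Smooth four-manifolds and complex surfaces}. Springer, 1994.
\bibitem[FPR15]{FPR15} M.~Franciosi, R.~Pardini and S.~Rollenske. Log-canonical pairs and Gorenstein stable surfaces with $K_X^2=1$. \emph{Compos. Math.} 151 (2015), 1529--1542.
\bibitem[FPR17]{FPR17} M.~Franciosi, R.~Pardini and S.~Rollenske. Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$. \emph{Math. Nachr.} 290 (2017), 794--814.
\bibitem[Fuj12]{Fuj12} O.~Fujino. Minimal model theory for log surfaces. \emph{Publ. Res. Inst. Math. Sci.} 48 (2012), 339--371.
\bibitem[Ham71]{Ham71} H.~Hamm. Lokale topologische Eigenschaften komplexer R\"aume. \emph{Math. Ann.} 191 (1971), 235--252.
\bibitem[Har77]{Har77} R.~Hartshorne. \emph{Algebraic geometry}. Springer, 1977.
\bibitem[Kol13]{Kol13} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.
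\bibitem[Lau77]{Lau77} H.~B. Laufer. On minimally elliptic singularities. \emph{Amer. J. Math.} 99 (1977), 1257--1295.
\bibitem[LSS26]{LSS26} Y.~Lee, E.~Scattone and L.~Schaffler. K3 tails in the KSBA moduli of Kunev surfaces. arXiv:2611.17149.
\bibitem[M\'er82]{Mer82} J.-Y. M\'erindol. Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de del Pezzo et les transformations quadratiques. \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 17--44.
\bibitem[Rei97]{Rei97} M.~Reid. Chapters on algebraic surfaces. In \emph{Complex algebraic geometry (Park City, 1993)}, 3--159. Amer. Math. Soc., 1997.
\bibitem[Tod80]{Tod80} A.~N. Todorov. Surfaces of general type with $p_g=1$ and $(K,K)=1$. I. \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 1--21.
\bibitem[Wah80]{Wah80} J.~Wahl. Elliptic deformations of minimally elliptic singularities. \emph{Math. Ann.} 253 (1980), 241--262.
\end{thebibliography}

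\end{document}
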